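\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[A short proof of a factor theorem for $\Z^d$ subshifts]{A short proof of the factor theorem for $\Z^d$ subshifts with the finite extension property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brice\~no, McGoff, and Pavlov proved that a $\Z^d$ shift of finite type with a fixed point and the finite extension property is a factor of each block gluing subshift of larger entropy. We give a short proof from the definitions, which is the same in every dimension. The fixed point serves only to provide some sliding block code from the domain to the target: any such code can be made surjective by $2^d$ rounds of local corrections.
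\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A basic question about two topological dynamical systems $X$ and $Y$ is whether $Y$ is a factor of $X$, that is, whether some homomorphism (continuous equivariant map) from $X$ to $Y$ is onto. We consider this question when $X$ is a $\Z^d$ subshift and $Y$ is a $\Z^d$ shift of finite type (SFT). All terms needed for the proof are defined in Section~\ref{defs}.

Entropy and periodic points each give an obstruction. A factor $Y$ of $X$ has $h(Y) \leq h(X)$, and a homomorphism preserves every period of every point. For mixing $\Z$ SFTs of unequal entropy, there are no other obstructions.

\begin{theorem}[\cite{boyle}]
Let $X$ and $Y$ be mixing $\Z$ SFTs with $h(X) > h(Y)$. Then $Y$ is a factor of $X$ exactly when the least period of each periodic point of $X$ is a multiple of the least period of some periodic point of $Y$.
\end{theorem}

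When $d > 1$, a mixing SFT of large entropy may have no nontrivial full shift factor \cite{BPS}, so a uniform kind of mixing is imposed on $X$. Following work of Johnson and Madden \cite{JM} and Desai \cite{desai}, Boyle, Pavlov, and Schraudner \cite{BPS} showed that a block gluing subshift factors onto each SFT of smaller entropy that has a safe symbol. Brice\~no, McGoff, and Pavlov then replaced the safe symbol by a weaker, conjugacy-invariant hypothesis.

\begin{theorem}[\cite{BMP}]\label{BMPthm}
Let $Y$ be a $\Z^d$ SFT which has the finite extension property and contains a fixed point. Then $Y$ is a factor of every block gluing $\Z^d$ subshift $X$ with $h(X) > h(Y)$.
\end{theorem}

The proof in \cite{BMP} uses the marker frames of \cite{BPS, desai} and a result on subsystem entropy from \cite{QT}. It determines how two frames can be positioned in an arbitrary point of $X$, and then fills in the image around each cluster of frames, treating faces of each dimension in turn. It is written out for $d = 2$ and outlined for $d > 2$.

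Other arguments are known for contractible SFTs, which on $\Z^d$ are the subshifts with the map extension property \cite{meyerovitch, PoS}. Meyerovitch \cite[Theorem 10.5]{meyerovitch} proved a lower entropy factor theorem for these targets. Poirier and Salo \cite[Theorem 8.8]{PoS} gave a short proof that such a $Y$ is a factor of $X$, provided that one is given a homomorphism $X \to Y$ and a homomorphism from $X$ to a full shift whose image contains $Y$. Contractible SFTs have the finite extension property, but the converse fails in general \cite{PoS}.

In this work, we give a short and self-contained proof of Theorem~\ref{BMPthm}, in the following stronger form.

\begin{theorem}\label{mainthm}
Let $d \geq 1$, let $X$ be a block gluing $\Z^d$ subshift, and let $Y$ be a $\Z^d$ SFT with the finite extension property such that $h(X) > h(Y)$. If there is a homomorphism from $X$ to $Y$, then there is a factor map from $X$ onto $Y$.
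\end{theorem}

Theorem~\ref{BMPthm} follows, since the constant map to a fixed point is a homomorphism. That this is the only role of the fixed point was remarked in \cite[Section 8.2]{PoS}.

Two things make the proof short. First, we never extend a partially defined image. We begin with a point of $Y$ and rewrite it on well-separated cubes, skipping any rewriting that would leave $Y$. The map therefore lands in $Y$ wherever the markers fall, and their geometry never has to be analyzed. The finite extension property is needed only for surjectivity, where the markers form a lattice. Second, the markers come from one count: most large blocks of $X$ contain no repeated large subblock, and such blocks are marked by their own corners. This replaces both the frames and the appeal to \cite{QT}.

\section{Definitions}\label{defs}

Distances and diameters in $\Z^d$ are measured in the $\ell_\infty$ metric. As in \cite{BMP}, we write $C_k = [0,k-1]^d$ and $Q_k = [-k,k]^d$.

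Let $\A$ be a finite alphabet. A \textbf{pattern} with \textbf{shape} $S \subset \Z^d$ is an element of $\A^S$. We write $w(T)$ for the restriction of a pattern $w$ to $T$, and we identify a finite pattern with its translates.

\begin{definition}
A \textbf{$\Z^d$ subshift} is a nonempty, closed, translation-invariant set $X \subset \A^{\Z^d}$. We put $L_S(X) = \{x(S) : x \in X\}$. The subshift $X$ is an \textbf{SFT} if, for some finite list $\F$ of finite patterns, it consists of all points in which no member of $\F$ occurs. We then call $\F$ a \textbf{forbidden list} for $X$.
\end{definition}

\begin{definition}
A \textbf{homomorphism} between subshifts is a continuous map that commutes with translations. A \textbf{factor map} is a surjective homomorphism.
\end{definition}

\begin{definition}
The \textbf{topological entropy} of $X$ is the number $h(X) \geq 0$ such that $|L_{C_k}(X)| = e^{(h(X) + o(1))k^d}$ as $k \to \infty$.
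\end{definition}

\begin{definition}
A subshift $X$ is \textbf{block gluing} with gap $g$ if, whenever $R$ and $R'$ are hyperrectangles at distance more than $g$, any two patterns in $L_R(X)$ and $L_{R'}(X)$ are the restrictions to $R$ and $R'$ of a single point of $X$.
\end{definition}

\begin{definition}[\cite{BMP}]
An SFT $Y$ has the \textbf{$g$-extension property} for a forbidden list $\F$ if $w(S) \in L_S(Y)$ whenever $S \subset \Z^d$ and $w$ is a pattern on $S + Q_g$ in which no member of $\F$ occurs. It has the \textbf{finite extension property} if this holds for some $g$ and $\F$.
\end{definition}

By compactness, it makes no difference whether $S$ is required to be finite. Both block gluing with gap $g$ and the $g$-extension property persist when $g$ is increased. Each will be used through a single consequence; the first of these is standard.

\begin{proposition}\label{grid}
Let $X$ be block gluing with gap $g$, and let a pattern $w_t \in L_{C_m}(X)$ be given for each $t \in (m+g)\Z^d$. Then some $x \in X$ has $x(t + C_m) = w_t$ for all these $t$.
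\end{proposition}

\begin{proof}
By compactness, it is enough to realize each finite rectangular array of the $w_t$. An array with more than one member splits into two smaller rectangular arrays whose bounding hyperrectangles are at distance $g+1$. Realize each by induction, and glue the resulting patterns on the two hyperrectangles.
\end{proof}

The second says that when two points of $Y$ differ only on $D \cup D'$, a change near $D$ removes all of the differences except those near $D'$.

\begin{proposition}\label{split}
Let $Y$ have the $g$-extension property for a list $\F$ of patterns of diameter at most $g$. If $y, z \in Y$ agree outside $D \cup D'$, then some $z' \in Y$ agrees with $z$ outside $D + Q_{2g}$ and with $y$ outside $D' + Q_{2g}$.
\end{proposition}

\begin{proof}
Let $U = (D + Q_g)^c$ and $V = (D' + Q_g)^c$. Since $y = z$ on $U \cap V$, there is a pattern $w$ on $U \cup V$ equal to $z$ on $U$ and to $y$ on $V$. Let $F \subset U \cup V$ have diameter at most $g$. If $F$ lies in $U$ or in $V$, then $w(F)$ is $z(F)$ or $y(F)$. Otherwise $F$ meets both $U$ and $V$, so it misses both $D$ and $D'$, and $w(F) = y(F) = z(F)$. Hence no member of $\F$ occurs in $w$. The set $S = (D + Q_{2g})^c \cup (D' + Q_{2g})^c$ satisfies $S + Q_g \subset U \cup V$, so $w(S)$ extends to the required point $z' \in Y$.
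\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{proof}

We keep the general plan of \cite{desai, BPS, BMP}: recognizable blocks of $x \in X$ encode patterns of $Y$, and surjectivity is checked on points made of a grid of such blocks. From \cite{BMP} we also take the idea of choosing locally legal patterns in finitely many stages, at the cost of a boundary layer in each. Our stages correspond to $2^d$ families of well-separated cubes which together cover $\Z^d$. Such covers are familiar from asymptotic dimension, and related arguments for subshifts with the finite extension property appear in \cite{PoS, BM}.

We first find the recognizable blocks. They form a version, with gaps, of a comma-free code \cite{GGW}. The proof uses the standard observation that a repeated subblock shortens the description of a block; patterns with controlled repeats were used to build factor maps from random SFTs in \cite{MP}.

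\begin{lemma}\label{markers}
Let $X$ be a $\Z^d$ subshift, let $0 \leq \alpha < h(X)$, and let $g \geq 0$ be an integer. For arbitrarily large $m$, there is a set $W \subset L_{C_m}(X)$ with $|W| \geq e^{\alpha m^d}$ and the following property: if $x \in X$ has $x(s + C_m) \in W$ for all $s \in (m+g)\Z^d$, then $x(t + C_m) \notin W$ for all $t \notin (m+g)\Z^d$.
\end{lemma}

\begin{proof}
Write $h = h(X)$ and $a_j = |L_{C_j}(X)|$. Fix an integer $k > 5$ with $h(k^d - 5^d) > \alpha k^d$, and let $m = k\ell$, where $\ell \geq g$ is large. Partition $C_m$ into $k^d$ cubes of side $\ell$, which we call tiles.

Say that $w \in L_{C_m}(X)$ has a \textbf{repeat} if $w(s + C_{2\ell}) = w(t + C_{2\ell})$ for two distinct subcubes of $C_m$, labeled so that $s$ precedes $t$ lexicographically. In that case $t + C_{2\ell}$ contains a tile $T$, which we choose depending only on $t$. The letter of $w$ at each $v \in T$ equals the letter at the earlier site $v + s - t$. So $w$ can be recovered, in lexicographic order, from $s$, $t$, and its restrictions to the tiles other than $T$. The number of patterns with a repeat is therefore at most
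\[
m^{2d} a_\ell^{\,k^d - 1} = e^{(h(k^d - 1) + o(1))\ell^d} \qquad (\ell \to \infty).
\]
Since $a_m = e^{(hk^d + o(1))\ell^d}$ and $h > 0$, this is at most $a_m/2$ for large $\ell$. Sort the patterns without repeats by their restriction to the corner $C_{5\ell}$, and let $W$ be a largest class, with common corner $P$. For large $\ell$,
\[
|W| \geq \frac{a_m}{2a_{5\ell}} = e^{(h(k^d - 5^d) + o(1))\ell^d} \geq e^{\alpha m^d}.
\]

Now let $x$ be as in the statement, and suppose that $x(t + C_m) \in W$, so that $x(t + C_{5\ell}) = P$. In each coordinate, the cubes $s + C_m$ with $s \in (m+g)\Z^d$ project to intervals of length $m > 5\ell$, separated by gaps of length $g \leq \ell$. An interval of length $5\ell$ meets at most one gap, so it shares at least $2\ell$ consecutive integers with one of those intervals. Hence, for some $s \in (m+g)\Z^d$, the intersection $(t + C_{5\ell}) \cap (s + C_m)$ contains a cube $v + C_{2\ell}$. The pattern $x(v + C_{2\ell})$ occurs in $w = x(s + C_m)$ at position $v - s$. It also occurs in $P$, and thus in $w$, at position $v - t$. As $w$ has no repeat, $t = s$.
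\end{proof}

Now let $X$ and $Y$ be as in Theorem~\ref{mainthm}, let $\A$ be the alphabet of $Y$, and let $\phi_0 : X \to Y$ be a homomorphism. Take $g \geq 1$ so large that Propositions~\ref{grid} and~\ref{split} apply to $X$ and $Y$ respectively. Put $N = 2^d$, and for an integer $m$ to be chosen, put
\[
n = m + g, \qquad B_i = C_n + Q_{2gi} \quad (0 \leq i \leq N), \qquad B = B_N.
\]
The cube $B$ has side $m + g + 4gN$, so $|L_B(Y)| = e^{(h(Y) + o(1))m^d}$. Applying Lemma~\ref{markers} with $h(Y) < \alpha < h(X)$, we fix $m \geq 4gN$ and a set $W$ as in that lemma with
\begin{equation}\label{count}
|W| \geq N\,|L_B(Y)|.
\end{equation}

Say that a pattern $p \in \A^B$ \textbf{fits} a point $z \in Y$ at $t$ if writing $p$ over $z$ on $t + B$ gives a point of $Y$. A forbidden pattern created in this way must meet $t + B$, so whether $p$ fits depends only on $p$ and $z(t + B + Q_g)$. If $s$ and $t$ are at distance at least $2n$, then $s + B$ and $t + B$ are at distance more than $n - 4gN \geq g$, and no occurrence of a forbidden pattern can meet both. This gives the following fact.

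\begin{itemize}
\item[$(*)$] Let $z \in Y$, and let $\Gamma \subset \Z^d$ have pairwise distances at least $2n$. Writing a pattern $p_t$ over $z$ on $t + B$, for all $t \in \Gamma$ at once, gives a point of $Y$ if and only if each $p_t$ fits $z$ at $t$.
\end{itemize}

Let $\Lambda_1, \dots, \Lambda_N$ be the cosets of $2n\Z^d$ in $n\Z^d$, and set
\[
E_i = \bigcup_{j > i} (\Lambda_j + B_i) \qquad (0 \leq i \leq N).
\]
Thus $E_0 = \Z^d$ and $E_N = \varnothing$. When we aim for a given point of $Y$, the set $E_i$ will contain all errors left after Stage $i$. For $1 \leq i \leq N$, the set $E_i$ is invariant under $2n\Z^d$, so there is one set $K_i \subset B$ with
\[
t + K_i = (t + B) \setminus E_i \qquad \text{for all } t \in \Lambda_i.
\]
By (\ref{count}), we may fix a surjection
\[
\psi : W \to \{(i,u) : 1 \leq i \leq N,\ u \in L_{K_i}(Y)\}.
\]
If $x(t + C_m) \in W$ and $\psi(x(t + C_m)) = (i,u)$, we call $t$ an \textbf{$i$-site} of $x$ with \textbf{request} $u$. An $i$-site is \textbf{isolated} if all other $i$-sites of $x$ are at distance at least $2n$ from it. Fix a linear order on $\A^B$. We define homomorphisms $\phi_1, \dots, \phi_N : X \to Y$ in turn, all by the same rule.

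\medskip

\textbf{Stage $i$:} Let $x \in X$. For each isolated $i$-site $t$ of $x$, with request $u$, consider the patterns $p \in \A^B$ which have $p(K_i) = u$ and fit $\phi_{i-1}(x)$ at $t$. If there are any, select the least one for $t + B$; otherwise select nothing. Obtain $\phi_i(x)$ by writing all of the selected patterns over $\phi_{i-1}(x)$.

\medskip

By $(*)$, we have $\phi_i(x) \in Y$. Each letter of $\phi_i(x)$ is computed by a translation-invariant rule from the letters of $x$ and $\phi_{i-1}(x)$ within a bounded distance, so $\phi_i$ is a homomorphism.

It remains to show that $\phi_N$ is onto. Let $y \in Y$. By Proposition~\ref{grid} and the surjectivity of $\psi$, there is $x \in X$ in which, for every $i$, each $t \in \Lambda_i$ is an $i$-site with request $y(t + K_i)$. By Lemma~\ref{markers}, members of $W$ occur in $x$ only at sites of $n\Z^d$. So the set of $i$-sites of $x$ is exactly $\Lambda_i$, and all of them are isolated. We prove by induction on $i$ that
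\begin{equation}\label{claim}
\phi_i(x) \text{ agrees with } y \text{ outside } E_i.
\end{equation}

For $i = 0$ there is nothing to prove. Let $i \geq 1$, and suppose that $z = \phi_{i-1}(x)$ agrees with $y$ outside $E_{i-1} = D \cup D'$, where
\[
D = \Lambda_i + B_{i-1}, \qquad D' = \bigcup_{j > i} (\Lambda_j + B_{i-1}).
\]
We have $D + Q_{2g} \subset \Lambda_i + B$ and $D' + Q_{2g} = E_i$. Proposition~\ref{split} therefore gives $z' \in Y$ which agrees with $z$ outside $\Lambda_i + B$ and with $y$ outside $E_i$. For each $t \in \Lambda_i$, the pattern $z'(t + B)$ fits $z$ at $t$ by $(*)$, and it extends the request $y(t + K_i)$. So Stage $i$ selects some pattern at every $t \in \Lambda_i$. The selected patterns extend the requests, and hence $\phi_i(x) = y$ on $(\Lambda_i + B) \setminus E_i$. Outside $(\Lambda_i + B) \cup E_i$, we have $\phi_i(x) = z = z' = y$. This proves (\ref{claim}).

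Since $E_N = \varnothing$, we conclude that $\phi_N(x) = y$. Thus $\phi_N$ is a factor map from $X$ onto $Y$. \qed

\end{document}
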